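\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}

\def\e{\varepsilon}
\def\E{\mathbb{E}}
\def\one{{\bf 1}}

\begin{document}

\title{A short proof that isomorphisms from $\ell_p(\ell_2)$ into $L_p[0,1]$ stabilize}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1\le p<\infty$, $p\ne2$, and $\e>0$. We show that every isomorphic embedding $T$ of
$\ell_p(\ell_2)$ into $L_p[0,1]$ has distortion at most $1+\e$ on some isometric copy $Y$ of
$\ell_p(\ell_2)$. For $p>1$ there is also a projection onto $T(Y)$ of norm at most
$(1+\e)\gamma_p\gamma_{p/(p-1)}$, where $\gamma_r=\|g\|_r$ for a standard Gaussian $g$.
This contains a theorem of Levy and Schechtman. The proof uses no random measures, stability
theory, factorization theorems or martingales.
\end{abstract}

\section{Introduction}

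Let $L_p=L_p[0,1]$. For a real matrix $x=(x(i,j))_{i,j=1}^\infty$ let
$|x|_j=(\sum_i x(i,j)^2)^{1/2}$ be the length of its $j$-th column. The space $\ell_p(\ell_2)$
consists of the matrices for which $\|x\|=(\sum_j|x|_j^p)^{1/p}$ is finite. It has a standard
isometric copy in $L_p$, obtained by placing a sequence of independent Gaussian variables on each
of infinitely many disjoint sets. We shall see that every embedding of $\ell_p(\ell_2)$ into
$L_p$, $p\neq2$, has a restriction close to an embedding of this form.

Write $\gamma_r$ for the $L_r$ norm of a standard Gaussian variable, and $q=p/(p-1)$.
For $p>2$, Haydon, Odell and Schlumprecht \cite[Theorem 6.8]{HOS} found an almost isometric,
$(1+\e)\gamma_p$-complemented copy of $\ell_p(\ell_2)$ inside any isomorphic copy in $L_p$.
Alspach \cite{Als} simplified the part of their argument that concerns $\ell_2$, again for $p>2$,
by means of the martingale central limit theorem. Levy and Schechtman \cite[Theorem 1]{LS} then
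stabilized the embedding itself for all $1<p\ne2<\infty$, with a projection of norm at most
$(1+\e)\max(\gamma_p,\gamma_q)$. Their proof depends on the corresponding theorem for $\ell_2$,
which for $p<2$ they extract from the work of Aldous on random measures \cite{Ald} and of Krivine
and Maurey on stable spaces \cite{KM}. It also uses the unconditionality of the Haar system,
Nikishin's theorem and the subsequence splitting lemma. They asked for a simpler treatment of
$\ell_2$, and left open whether stabilization holds for $p=1$.

Our purpose is to give an elementary proof of their theorem, the $\ell_2$ part included. It yields
the following somewhat stronger statement.

\begin{thm}\label{thm:main}
Let $1\le p<\infty$, $p\ne2$, let $\e>0$, and let $T:\ell_p(\ell_2)\to L_p$ be an isomorphic
embedding. Then $T$ is a $(1+\e)$-isomorphism on some subspace $Y$ isometric to $\ell_p(\ell_2)$.
If $p>1$, one can choose $Y$ so that, in addition, there is a projection from $L_p$ onto $T(Y)$ of
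norm at most $(1+\e)\gamma_p\gamma_q$.
\end{thm}

Since $\min(\gamma_p,\gamma_q)<\gamma_2=1$, this contains \cite[Theorem 1]{LS}.

We keep the general plan of \cite{LS}, which has its roots in \cite{JMST} and \cite{DJS}: attach a
limiting square function to each column, then combine columns to make these functions almost
disjoint. The final projection is the Gaussian one, as in \cite{HOS} and \cite{LS}. There are two
simplifications. First, both steps of the plan follow from one extremal argument, the same for
$p<2$ and $p>2$ (Lemma \ref{lm:extremal}). Second, we return from square functions to vectors by
multiplying the coefficients by independent Gaussian variables (Lemma \ref{lm:random}). The image
of such a random vector is exactly Gaussian at each point of $[0,1]$, so no central limit theorem
is needed. It is also small wherever the square function is small, which removes the need for the
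Haar system.

\section{Preliminaries}

Scalars are real. An operator $R$ is a {\em $K$-isomorphism} if
$c\|x\|\le\|Rx\|\le Kc\|x\|$ for some $c>0$ and all $x$. We denote by $e_{i,j}$ the unit vectors of
$\ell_p(\ell_2)$ and put $\|x\|_\infty=\max|x(i,j)|$. The letter $g$ stands for a standard Gaussian
variable and $\Phi$ for its distribution function. A {\em Gaussian sequence} is a sequence of
independent copies of $g$.

Fix $p$ and $T$ as in Theorem \ref{thm:main}. For a finitely supported matrix $x$ put
\[
S(x)=\Big(\sum_{i,j}x(i,j)^2(Te_{i,j})^2\Big)^{1/2}\in L_p .
\]
By Khinchine's inequality, $\|S(x)\|_p^p$ is equivalent to the average over signs of
$\|T\sum\pm x(i,j)e_{i,j}\|_p^p$. Hence, for some $C=C(p,T)$,
\begin{equation}\label{eq:S}
C^{-1}\|x\|\le\|S(x)\|_p\le C\|x\|.
\end{equation}

We need three more standard facts.

\medskip\noindent
(a) {\em If $\zeta$ is a standard Gaussian vector in $\mathbb R^d$ and $F:\mathbb R^d\to\mathbb R$
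is $L$-Lipschitz for the Euclidean norm, then ${\rm Var}\,F(\zeta)\le L^2$.} This is the Gaussian
Poincar\'e inequality; see \cite[Section 3.7]{BLM}.

\medskip\noindent
(b) {\em If $z_n\in L_p(\mu)$, $\mu$ a probability measure, $z_n\to g$ in distribution and
$\limsup\|z_n\|_{L_p(\mu)}\le\gamma_p$, then $\{|z_n|^p\}$ is equi-integrable.} Indeed, subtracting
$\int\min(|z_n|^p,R)\,d\mu$ from $\int|z_n|^pd\mu$ gives
$\limsup\int(|z_n|^p-R)^+d\mu\le\E(|g|^p-R)^+$ for all $R>0$.

\medskip\noindent
(c) {\em If $u_k\in L_p$ and $u_k\to0$ in measure then, after passing to a subsequence, there are
disjoint sets $B_k$ with $\|u_k\one_{B_k^c}\|_p\to0$.} This is the gliding hump of \cite{KP}.
Choose $\eta_k\to0$ so that the measure of $A_k=\{|u_k|>\eta_k\}$ tends to $0$, thin the sequence
so that $\int_{\bigcup_{l>k}A_l}|u_k|^p\to0$, and put $B_k=A_k\setminus\bigcup_{l>k}A_l$.

\section{Stabilizing embeddings on finitely many columns}

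The aim of this section is Lemma \ref{lm:random}, which turns convergent square functions into a
Gaussian sequence. We begin with an approximation lemma of a known kind. Much more general results
are in \cite{BR} and \cite{BP}, but the case we need has a short direct proof.

\begin{lm}\label{lm:coupling}
Let $\mu$ be an atomless probability measure and $B$ a measurable set. Let $z_n\in L_p(\mu)$
satisfy $\limsup\|z_n\|_{L_p(\mu)}\le\gamma_p$, and suppose that $z_n\to g$ in distribution under
$\mu(\,\cdot\,|A)$ whenever $\mu(A)>0$. Then there are a subsequence $(z_{n_m})$ and a Gaussian
sequence $(g_m)$ on the same space, independent of $B$, with $\|z_{n_m}-g_m\|_{L_p(\mu)}\to0$.
\end{lm}

\begin{proof}
Put $d_0=\one_B$, and suppose that simple functions $d_0,\dots,d_{m-1}$ have been chosen. On each
of the finitely many non-null atoms of the algebra they generate, the law of
$\lfloor2^m\Phi(z_n)\rfloor$ tends, as $n\to\infty$, to the uniform law on $\{0,\dots,2^m-1\}$.
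So for a large $n_m$ we can change $\lfloor2^m\Phi(z_{n_m})\rfloor$ on a set of measure at most
$2^{-m}$ to get a function $d_m$ whose law on each of these atoms is exactly uniform. The functions
$d_0,d_1,d_2,\dots$ are then independent.

We use the odd indices to fill in the missing digits of the even ones. The parities of
$d_1,d_3,d_5,\dots$ are independent fair bits. Split them into infinitely many infinite sequences
and read each as a binary expansion. This gives independent variables $\rho_2,\rho_4,\dots$,
uniform on $[0,1]$ and independent of $(d_0,d_2,d_4,\dots)$. Therefore
\[
g_m=\Phi^{-1}\big(2^{-m}(d_m+\rho_m)\big),\qquad m=2,4,\dots,
\]
is a Gaussian sequence independent of $B$, and $|\Phi(z_{n_m})-\Phi(g_m)|\le2^{-m}$ off a set of
measure at most $2^{-m}$. Since $\Phi(g_m)$ is uniformly distributed and $\Phi^{-1}$ is uniformly
continuous on compact subsets of $(0,1)$, we get $z_{n_m}-g_m\to0$ in measure along the even
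indices. By (b) and Vitali's theorem, the convergence holds in $L_p(\mu)$.
\end{proof}

The next proof uses the principle that a random linear combination of many weakly correlated
functions is distributed nearly as a mixture of Gaussians. This idea is due to Sudakov \cite{Su};
see also von Weizs\"acker \cite{W}.

\begin{lm}\label{lm:random}
Let $a=(a_j)$ be a finitely supported nonnegative unit vector in $\ell_p$. Let $x_n$ be matrices
with finite disjoint supports such that
\[
|x_n|_j=a_j\ \text{ for all } n,j,\qquad \|x_n\|_\infty\to0,\qquad S(x_n)\to w\ \text{ in } L_p.
\]
Put $d\mu=w^p\,dt/\|w\|_p^p$ and let $B\subset[0,1]$ be measurable. Then there are disjointly
supported matrices $y_m$ with $|y_m|_j=a_j$ for all $m,j$, and a Gaussian sequence $(g_m)$ on
$([0,1],\mu)$, independent of $B$, such that $\|Ty_m-wg_m\|_p\to0$.
\end{lm}

\begin{proof}
By (\ref{eq:S}), $w\ne0$. The map $f\mapsto f/w$ is bounded from $L_p$ to $L_p(\mu)$, so
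$s_n=S(x_n)/w\to1$ in $L_p(\mu)$. Take independent standard Gaussian variables $\zeta_{i,j}$ on an
auxiliary probability space and put
\[
\xi_n=\sum_{i,j}\zeta_{i,j}\,x_n(i,j)\,e_{i,j},\qquad z_n=T\xi_n/w .
\]
For fixed $t$, the variable $(T\xi_n)(t)$ has the law of $S(x_n)(t)\,g$. Let $A\subset[0,1]$ be
measurable and let $\varphi:\mathbb R\to\mathbb R$ be Lipschitz. Fubini's theorem gives
\begin{align}
\E\int_A\varphi(z_n)\,d\mu&=\int_A\E\varphi(s_n(t)g)\,d\mu(t)\to\mu(A)\,\E\varphi(g),\notag\\
\E\|\one_{\{w=0\}}T\xi_n\|_p^p&=\gamma_p^p\,\|\one_{\{w=0\}}S(x_n)\|_p^p\to0,\notag\\
\E\|z_n\|_{L_p(\mu)}^p&=\gamma_p^p\,\|s_n\|_{L_p(\mu)}^p\to\gamma_p^p.\label{eq:moment}
\end{align}
Also $\E|\xi_n|_j^2=a_j^2$. If $a$ has $N$ nonzero coordinates, the linear map
$\zeta\mapsto\xi_n$, from Euclidean space to $\ell_p(\ell_2)$, has norm at most
$\sqrt N\|x_n\|_\infty\to0$. Now $|\xi_n|_j$ and $\int_A\varphi(z_n)\,d\mu$ are fixed Lipschitz
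functions of $\xi_n$, so by (a) their variances tend to $0$. Consequently, in probability,
\begin{equation}\label{eq:limits}
\int_A\varphi(z_n)\,d\mu\to\mu(A)\,\E\varphi(g),\qquad
\|\one_{\{w=0\}}T\xi_n\|_p\to0,\qquad |\xi_n|_j\to a_j .
\end{equation}

Pass to a diagonal subsequence along which (\ref{eq:limits}) holds almost surely for all $j$, all
intervals $A$ with rational endpoints, and all $\varphi$ in a countable set of Lipschitz functions
dense in $C_0(\mathbb R)$. By (\ref{eq:moment}) and Fatou's lemma,
$\liminf\|z_n\|_{L_p(\mu)}\le\gamma_p$ with positive probability. Fix an outcome with all these
properties, and pass to a further subsequence so that $\limsup\|z_n\|_{L_p(\mu)}\le\gamma_p$.

By approximation, the first limit in (\ref{eq:limits}) now holds for every measurable $A$ and every
$\varphi\in C_0(\mathbb R)$. Thus Lemma \ref{lm:coupling} applies, and for the sequences it provides
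\[
\|T\xi_{n_m}-wg_m\|_p^p
=\|w\|_p^p\,\|z_{n_m}-g_m\|_{L_p(\mu)}^p+\|\one_{\{w=0\}}T\xi_{n_m}\|_p^p\to0 .
\]
Finally, discarding finitely many $m$, rescale the columns of $\xi_{n_m}$ to get $y_m$ with
$|y_m|_j=a_j$. The last limit in (\ref{eq:limits}) gives $\|y_m-\xi_{n_m}\|\to0$.
\end{proof}

\section{Proof of the main result}

For a sequence $f=(f_i)$ in $L_p$ and a finitely supported scalar sequence $a$, write
\[
f[a]=\Big(\sum_i a_i^2f_i^2\Big)^{1/2}.
\]
The following lemma will be used inside each column with $r=2$, and across the columns with $r=p$.
The choice of almost extremal blocks goes back to James \cite{J}. For $r=2$ the argument is close
to the proof of \cite[Lemma A1.1]{DS}.

\begin{lm}\label{lm:extremal}
Let $r\in\{2,p\}$ and suppose that $\|f[a]\|_p\le C\|a\|_{\ell_r}$ for all finitely supported $a$.
Then there are nonnegative unit vectors $a^1,a^2,\dots$ in $\ell_r$, with successive finite
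supports, such that $f[a^n]$ converges in $L_p$ if $r=2$, and $f[a^n]\to0$ in measure if $r=p$.
\end{lm}

\begin{proof}
Let $\theta={\rm sign}(2-p)$ if $r=2$ and $\theta={\rm sign}(p-2)$ if $r=p$. In both cases
\[
D(s,t)=\theta\Big(2^{-p/r}(s^2+t^2)^{p/2}-\frac{s^p+t^p}2\Big)\ge0\qquad(s,t\ge0).
\]
Let $M_n$ be the supremum of $\theta\|f[a]\|_p^p$ over the unit vectors $a\in\ell_r$ with finite
support in $[n,\infty)$. These numbers decrease to a finite limit $M$. Choose successive
nonnegative unit vectors $a^n$ so that $u_n=f[a^n]$ satisfies $\theta\|u_n\|_p^p\to M$. For $m>n$
the vector $2^{-1/r}(a^n+a^m)$ is admissible in the definition of $M_n$. Hence
\begin{equation}\label{eq:D}
0\le\int D(u_n,u_m)\le M_n-\frac\theta2\big(\|u_n\|_p^p+\|u_m\|_p^p\big)\to0
\qquad(m>n\to\infty).
\end{equation}

{\bf Case 1} ($r=2$): Here $D(s,t)=0$ only if $s=t$. By homogeneity and compactness, for each
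$\eta>0$ there is a $K$ such that
\[
|s-t|^p\le\eta(s^p+t^p)+KD(s,t)\qquad(s,t\ge0).
\]
Since $\|u_n\|_p\le C$, (\ref{eq:D}) shows that $(u_n)$ is a Cauchy sequence in $L_p$.

{\bf Case 2} ($r=p$): Differentiation shows that $D$ is nondecreasing in each variable, and
$D(\eta,\eta)>0$ for $\eta>0$. Put $A_n=\{u_n>\eta\}$ and let $\lambda$ be Lebesgue measure.
By (\ref{eq:D}), $\lambda(A_n\cap A_m)\to0$ as $m>n\to\infty$. For any $n_1<\dots<n_N$,
\[
\sum_i\lambda(A_{n_i})\le1+\sum_{i<l}\lambda(A_{n_i}\cap A_{n_l}).
\]
Therefore $N\limsup\lambda(A_n)\le1$ for every $N$, and so $\lambda(A_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1: a weight for each column.} Take disjoint sets $I_l\subset\mathbb N$, with $I_l$ of
cardinality $l$, and put $b_{l,j}=l^{-1/2}\sum_{i\in I_l}e_{i,j}$. For fixed $j$, the functions
$f_l=S(b_{l,j})$ satisfy $f[a]=S(\sum_la_lb_{l,j})$. By (\ref{eq:S}), Lemma \ref{lm:extremal}
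applies with $r=2$. It gives unit vectors $x_{n,j}=\sum_la^n_lb_{l,j}$ with finite disjoint supports
in the $j$-th column, such that $\|x_{n,j}\|_\infty\le n^{-1/2}$ and $S(x_{n,j})$ converges in $L_p$
to some $w_j$. For every finitely supported $a$ we then have, as $n\to\infty$,
\begin{equation}\label{eq:w}
S\Big(\sum_ja_jx_{n,j}\Big)=\Big(\sum_ja_j^2S(x_{n,j})^2\Big)^{1/2}\to
\Big(\sum_ja_j^2w_j^2\Big)^{1/2}=w[a]\quad\text{in }L_p.
\end{equation}
By (\ref{eq:S}) again, $C^{-1}\|a\|_{\ell_p}\le\|w[a]\|_p\le C\|a\|_{\ell_p}$.

\medskip
{\bf Step 2: disjoint weights.} Lemma \ref{lm:extremal} with $r=p$ now gives successive nonnegative
unit vectors $\alpha^k\in\ell_p$ such that $u_k=w[\alpha^k]\to0$ in measure. Passing to a
subsequence and multiplying $T$ by a positive constant, we may assume that $\|u_k\|_p\to1$.
Fix $\delta>0$. By (c), after passing to a further subsequence there are disjoint sets $B_k$ with
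\[
\sum_k\|u_k-v_k\|_p<\frac\delta{2\gamma_p},\qquad\text{where }\
v_k=\frac{u_k\one_{B_k}}{\|u_k\one_{B_k}\|_p}.
\]

\medskip
{\bf Step 3: the subspace.} For each $k$, (\ref{eq:w}) allows us to apply Lemma \ref{lm:random} to
the matrices $\sum_j\alpha^k_jx_{n,j}$, $n=1,2,\dots$, and the set $B_k$. We obtain disjointly
supported matrices $y_{m,k}$ with $|y_{m,k}|_j=\alpha_j^k$, and a Gaussian sequence $(g_{m,k})_m$
for the measure $d\mu_k=u_k^p\,dt/\|u_k\|_p^p$, independent of $B_k$. Passing to a subsequence in
$m$ for each $k$, we arrange that
\[
\sum_{m,k}\|Ty_{m,k}-u_kg_{m,k}\|_p<\frac\delta2 .
\]
Define linear maps by $Je_{m,k}=y_{m,k}$ and $Ve_{m,k}=v_kg_{m,k}$, and let $x$ be finitely
supported. Since the $\alpha^k$ have disjoint supports, $|Jx|_j=\sum_k\alpha^k_j|x|_k$, and
$\|Jx\|=\|x\|$. So $J$ extends to an isometry of $\ell_p(\ell_2)$ onto a subspace $Y$.

Under $\mu_k$, the function $G_k=\sum_mx(m,k)g_{m,k}$ has the law of $|x|_k\,g$ and is independent
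of $B_k$. Hence $\|hG_k\|_p=\gamma_p\|h\|_p|x|_k$ whenever $h$ is a linear combination of
$u_k\one_{B_k}$ and $u_k\one_{B_k^c}$. Taking $h=v_k$ and using the disjointness of the $B_k$, we get
$\|Vx\|_p=\gamma_p\|x\|$. Taking $h=u_k-v_k$, we get
\[
\|TJx-Vx\|_p\le\frac\delta2\|x\|+\sum_k\|(u_k-v_k)G_k\|_p\le\delta\|x\|.
\]
Thus $(\gamma_p-\delta)\|y\|\le\|Ty\|_p\le(\gamma_p+\delta)\|y\|$ for $y\in Y$. For small $\delta$
this proves the first assertion.

\medskip
{\bf Step 4: the projection.} Let $p>1$ and define $U:\ell_q(\ell_2)\to L_q$ by
$Ue_{m,k}=v_k^{p-1}g_{m,k}$. The measure $v_k^p\,dt$ equals $\mu_k(\,\cdot\,|B_k)$, so
$(g_{m,k})_m$ is a Gaussian sequence for it too. It follows that
\[
\|Ux\|_q^q=\sum_k\int|G_k|^qv_k^p\,dt=\gamma_q^q\sum_k|x|_k^q,
\]
and that the systems $(Ue_{m,k})$ and $(Ve_{m,k})$ are biorthogonal. So
$Q=U^*:L_p\to\ell_p(\ell_2)$ satisfies $\|Q\|=\gamma_q$ and $QV={\rm Id}$, whence
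$\|QTJ-{\rm Id}\|\le\gamma_q\delta$. For small $\delta$ the operator $P=TJ(QTJ)^{-1}Q$ is therefore
a projection from $L_p$ onto $T(Y)$, and
\[
\|P\|\le\frac{(\gamma_p+\delta)\gamma_q}{1-\gamma_q\delta}\le(1+\e)\gamma_p\gamma_q.\qedhere
\]
\end{proof}

\section{Concluding remarks}

\noindent 1. For an isomorphic embedding of $\ell_2$ into $L_p$, $p\ne2$, run the same proof with a
single column, omitting Step 2 and taking $B=[0,1]$. After rescaling, the embedding is then close,
on an infinite dimensional subspace, to a map $y_m\mapsto wg_m$ with $(y_m)$ orthonormal. This
proves the theorem of \cite[Section 3]{LS} without \cite{Ald} or \cite{KM}, as requested in the
third concluding remark of that paper.

\medskip
\noindent 2. The assumption $p>1$ enters only in Step 4. The case $p=1$ of Theorem \ref{thm:main}
answers the question in the fourth concluding remark of \cite{LS}.

\medskip
\noindent 3. The constant $\gamma_p\gamma_q$ cannot be lowered. This is a classical computation
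(compare \cite{GLR}), which we recall. If a subspace of $L_p$ is $K$-isomorphic to $\ell_p(\ell_2)$
and is the range of a projection $P$, then the identity of $\ell_2$ factors as $R_2R_1$ through
$L_p$, with $\|R_1\|\|R_2\|\le K\|P\|$. Let $\zeta$ be a standard Gaussian vector in $\ell_2^n$.
By the Cauchy--Schwarz and H\"older inequalities,
\begin{align*}
n=\sum_{i\le n}\int R_1e_i\cdot R_2^*e_i
&\le\Big\|\Big(\sum_{i\le n}(R_1e_i)^2\Big)^{1/2}\Big\|_p\,
\Big\|\Big(\sum_{i\le n}(R_2^*e_i)^2\Big)^{1/2}\Big\|_q\\
&=\frac{(\E\|R_1\zeta\|_p^p)^{1/p}\,(\E\|R_2^*\zeta\|_q^q)^{1/q}}{\gamma_p\gamma_q}
\le(1+o(1))\,\frac{nK\|P\|}{\gamma_p\gamma_q}.
\end{align*}
Hence $K\|P\|\ge\gamma_p\gamma_q$. The optimality statement in the first concluding remark of
\cite{LS} should thus be read with $\gamma_p\gamma_q$ in place of $\max(\gamma_p,\gamma_q)$. The
gain comes only from estimating the Gaussian projection by duality rather than through $L_2$.

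\end{document}
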